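# Optimal Resource Augmentation for Price-Based Fee Mechanisms with Patient Bidders

Claude

*Autonomous unpublished manuscript*

## Abstract

Babaioff and Nisan proved that EIP-1559 obtains a $1-\varepsilon$ fraction of the optimal offline welfare for patient bidders with per-unit values in $[1,H]$. It needs $\Gamma$ extra blocks and slackness $\Delta$ in the average block size, both $O(\varepsilon^{-1}\log H)$. They proved $\Gamma+\Delta=\Omega(\log\log H)$ for all price-based algorithms, and asked whether a variant of EIP-1559 attains this rate.

We answer this question affirmatively and also determine the dependence on $\varepsilon$. We give a price rule that, like EIP-1559, reads only past block sizes, and that achieves

$$\Delta=O(\log(1/\varepsilon)),\qquad \Gamma=O(\log\log H+\log(1/\varepsilon)).$$

It knows neither $H$ nor the horizon. A new lower bound shows that $\Gamma+\Delta$ is optimal up to a constant factor. At a known horizon $T$ and for fixed $H$, augmentation $\Theta(\log T)$ is necessary and sufficient to lose no welfare at all.

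## 1. Model and previous results

We use the model of Babaioff and Nisan [1]. We normalize both the target block size and the known lower bound on per-unit values to $1$.

**Transactions and schedules.** Transaction $i$ has an arrival time $t_i\in\{1,2,\dots\}$, a size $q_i\in(0,q]$, and a per-unit value $v_i\ge1$. From now on, "value" means per-unit value. Finitely many transactions arrive at each time. Executing $i$ in any block $t\ge t_i$ yields welfare $q_iv_i$. A *fractional* schedule may split transactions or execute them partially.

Write $Q_t$ for the total size of block $t$. A schedule has *slackness* $\Delta$ if every $\ell$ consecutive blocks have total size at most $\ell+\Delta$.

Let $SW(S,T)$ be the welfare of schedule $S$ in its first $T$ blocks. Let $S_T(\theta)$ be the total size it executes in those blocks from transactions of value at least $\theta$. Then

$$SW(S,T)=\int_0^\infty S_T(\theta)\,d\theta. \tag{1}$$

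Let $OPT(T)$ be the largest $SW(S,T)$ over integral schedules whose blocks have size at most $1$.

**Price-based algorithms.** Before block $t$, the algorithm posts a price $p_t$ and a size cap $b_t\ge0$. Both are deterministic functions of the contents of earlier blocks. An adversarial *builder* then executes an inclusion-maximal set of pending transactions with values at least $p_t$ and total size at most $b_t$. The algorithm never sees unexecuted transactions.

Call an algorithm **$(\varepsilon,\Gamma,\Delta)$-competitive on $[1,H]$** if the following holds for every input with values in $[1,H]$ and every builder: its schedule $A$ has slackness $\Delta$, and

$$SW(A,T+\Gamma)\ge(1-\varepsilon)\,OPT(T)\quad\text{for all }T.$$

The integer $\Gamma\ge0$ is the *extension*.

**Best previous bounds.** EIP-1559 uses a fixed cap $c$ and the rule $p_{t+1}=\max\{p_{\min},p_te^{\eta(Q_t-1)}\}$. Fix $c>1+q$ and take $p_1=p_{\min}=e^{-\eta}$. The main theorem of [1] (Theorems 1 and 2 there) shows that EIP-1559 obtains an $e^{-\eta}$ fraction of the welfare of any fractional schedule of slackness $\Delta'$. The extension is $O(1+\eta^{-1}\log H)+\Delta'$, and the slackness is $O(1+\eta^{-1}\log H)$.

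The best previous lower bound for general price-based algorithms is $\Gamma+\Delta=\Omega(\log\log H)$ [1, Proposition 4.1]. It does not grow as $\varepsilon\to0$. Closing the exponential gap in $H$ is posed as an open problem in [1, Section 1.4.2].

Ben Eliezer and Nisan [2] later gave constant-factor guarantees for several resources and for partially patient bidders. Other work treats regret against fixed prices [3] and the revenue of EIP-1559 [4]. To my knowledge, the single-resource bounds of [1] have not previously been improved.

## 2. New results

Fix $0<\varepsilon\le\frac12$, $0<\gamma\le1$ and $s\ge2$. The parameter $s$ trades slackness against extension, and the main case is $s=2$. Define

$$c=1+q+\gamma,\qquad K=\frac{5cs}{\gamma},\qquad \rho=\frac{\varepsilon}{4K},$$

$$\Delta_0=c+\log_s\frac4\rho,\qquad D=\Delta_0+K\ln\frac{4(1+3\varepsilon^{-1}\ln H)^2}{\rho}.$$

**Theorem 1 (upper bound).** There is a price-based algorithm, depending only on $\varepsilon,\gamma,s,q$ and reading only past block sizes, with the following properties. Its schedule $A$ always has maximum block size $c$ and slackness $\Delta_0$. Let $T\ge1$, suppose that all values arriving by time $T$ are at most $H$, and let $S$ be any fractional schedule with slackness $\Delta'$. Then for every builder and every integer $\Gamma$:

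- **(a)** If $\Gamma\ge2D+\Delta'$, then $SW(A,T+\Gamma)\ge(1-\varepsilon)\,SW(S,T)$.
- **(b)** If $\Gamma\ge2D+\Delta'+2\varepsilon(T+\Delta')$, then $SW(A,T+\Gamma)\ge SW(S,T)$.

The benchmark, the builder and the requirement $c>1+q$ are those of the strongest theorem in [1]. If a cap above $2+q$ is permitted, the algorithm simply uses $2+q$.

**Theorem 2 (lower bound).** Let $q>0$, let $\Delta\ge0$, and let $\Gamma\ge0$ be an integer. Consider any price-based algorithm that has slackness $\Delta$ on all inputs with values in $[1,2]$. Its caps may be arbitrary, and it may know the horizon. For every integer

$$T\ \ge\ T_0:=\Bigl(48+\frac{32\,\Gamma}{\Delta+1}\Bigr)^{4\Delta+6},$$

there are an input with values in $[1,2]$ and a builder for which

$$SW(A,T+\Gamma)\le OPT(T)-1.$$

**Corollary 3 (tight bounds).** Fix $q>0$ and a maximum block size greater than $1+q$. Let $H\ge4$ and $0<\varepsilon\le\frac12$. Among price-based algorithms:

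1. The least $1+\Gamma+\Delta$ for which $(\varepsilon,\Gamma,\Delta)$-competitiveness on $[1,H]$ is possible is $\Theta(\log\log H+\log(1/\varepsilon))$.
2. The least $1+\Gamma+\Delta$ that guarantees the full optimal welfare at all horizons up to a known $T\ge2$ is $\Theta(\log\log H+\log T)$.
3. Fix $H$ and a sufficiently large constant $C$. For $2\le s\le1/\varepsilon$ and extension $\lceil Cs\log(1/\varepsilon)\rceil$, the least $1+\Delta$ for which competitiveness is possible is $\Theta(\log(1/\varepsilon)/\log s)$.

For welfare ratio $1-\varepsilon$, the comparison is as follows.

| | Babaioff–Nisan [1] | This paper |
|---|---|---|
| Extension $\Gamma$ | $O(\varepsilon^{-1}\log H)$ | $O(\log\log H+\log\frac1\varepsilon)$ |
| Slackness $\Delta$ | $O(\varepsilon^{-1}\log H)$ | $O(\log\frac1\varepsilon)$, independent of $H$ |
| Lower bound on $1+\Gamma+\Delta$ | $\Omega(\log\log H)$ | $\Omega(\log\log H+\log\frac1\varepsilon)$ |

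A new price rule is needed for this improvement. Proposition 10 shows that every tuning of EIP-1559 requires $\Delta=\Omega(\varepsilon^{-1}\log H)$.

**Borrowed ideas.** Identity (1), and splitting time at the last block that exhausts demand above a threshold, come from [1]. The excess counter below is the standard way to express exponential EIP-1559 (see [4]). Querying a quantile of multiplicatively updated weights goes back to Horstein's probabilistic bisection [5]. Mixing the weights with a prior is the fixed-share idea of Herbster and Warmuth [6]. The new ingredients are the coupling of the quantile to the excess counter (Lemma 5) and the recursive adversary of Section 5.

## 3. The algorithm

Put

$$\beta=\frac\varepsilon2,\qquad \lambda=1+\frac{\gamma}{4s},\qquad \theta_j=(1+\beta)^j\ \ (j\ge0),\qquad \pi_j=\frac1{j(j+1)}\ \ (j\ge1).$$

Note that $\sum_j\pi_j=1$ and $2K\rho=\beta$.

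The state consists of an *excess* $x_t\ge0$ and a weight $w_t(j)$ for each price level $j\ge1$. Initially $x_1=0$ and $w_1(j)=\pi_j$. Informally, the weight of a level grows when blocks are sold below that level without a check that demand there is exhausted.

At block $t$, let $u_t=4s^{1-x_t}$.

1. If $u_t\le\rho$, the block is **paused**: set $b_t=0$.
2. Otherwise let
$$k_t=\min\Bigl\{k\ge0:\ \sum_{j>k}w_t(j)\le u_t\Bigr\},$$
and post $p_t=\theta_{k_t}$ and $b_t=c$. The block is **heavy** if $Q_t>1+\gamma$, and **light** otherwise.
3. Set
$$\widetilde w_t(j)=\begin{cases}\lambda w_t(j)&\text{if the block is heavy and }j>k_t,\\ 0&\text{if the block is light and }j\ge k_t,\\ w_t(j)&\text{otherwise.}\end{cases}$$
Then update
$$w_{t+1}(j)=(1-\rho)\widetilde w_t(j)+\rho\pi_j,\qquad x_{t+1}=\max\{0,\ x_t+Q_t-1\}.$$

The weights are summable, so $k_t$ exists. They also have a finite description: $w_t(j)/\pi_j$ is a step function of $j$ with at most $t$ pieces, and $\sum_{j>k}\pi_j=1/(k+1)$.

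Say that block $t$ **clears level $j$** if it is light and $k_t\le j$. After such a block, no transaction of value at least $\theta_j$ is pending. Any such transaction would have been eligible and would have fit, since $Q_t+q\le c$, contradicting maximality.

## 4. Proof of Theorem 1

**Lemma 4.** For all $t$, $x_t\le\Delta_0$. The schedule has slackness $\Delta_0$.

*Proof.* A paused block does not increase the excess. At an unpaused block, $x_t<1+\log_s(4/\rho)$, and the excess increases by at most $c-1$. This proves the first claim. The second follows by summing $Q_t\le1+x_{t+1}-x_t$ over an interval. ∎

Let $M_t=\sum_{j\ge1}w_t(j)$. The key invariant is the following.

**Lemma 5.** For all $t$, $\ \Phi_t:=M_t+2s^{-x_t}\le4$.

*Proof.* We have $\Phi_1=3$. Suppose $\Phi_t\le4$, and put $\widetilde M=\sum_j\widetilde w_t(j)$, so that $M_{t+1}=(1-\rho)\widetilde M+\rho$.

If $\widetilde M\le2$, then $M_{t+1}\le2$ and $\Phi_{t+1}\le4$.

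Now assume $\widetilde M>2$, so that $M_{t+1}\le\widetilde M-\rho$. Write $y=s^{-x_t}$ and $y'=s^{-x_{t+1}}$. Then $u_t=4sy$. Since $x_{t+1}\ge x_t-1$, we also have $2y'\le u_t/2$. There are three cases.

*Heavy block.* By the choice of $k_t$,
$$\widetilde M\le M_t+(\lambda-1)u_t=M_t+\gamma y.$$
Also $y'\le s^{-\gamma}y\le2^{-\gamma}y\le(1-\gamma/2)y$, by convexity of $2^{-\gamma}$ on $[0,1]$. Hence $\Phi_{t+1}\le M_t+2y=\Phi_t$.

*Light block.* Here $k_t\ge1$, since $k_t=0$ would give $\widetilde M=0$. By minimality of $k_t$, we have $\sum_{j\ge k_t}w_t(j)>u_t$. All of this weight is erased, so $\Phi_{t+1}\le M_t-u_t+u_t/2\le\Phi_t$.

*Paused block.* Here $\widetilde M=M_t$ and $2y'\le u_t/2\le\rho$. So $\Phi_{t+1}\le M_t\le\Phi_t$. ∎

The invariant implies that capacity is lost only when nothing is pending:

$$Q_t=1+x_{t+1}-x_t\quad\text{unless block }t\text{ clears every level.} \tag{2}$$

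Indeed, the equality can fail only if $x_t+Q_t<1$. In that case $u_t>4\ge M_t$, so the block is unpaused and $k_t=0$. Since $Q_t<1$, the block is light.

Let $J=\lfloor\log_{1+\beta}H\rfloor$. Since $\ln(1+\beta)\ge\beta/(1+\beta)\ge\varepsilon/3$, we have $J\le3\varepsilon^{-1}\ln H$.

**Lemma 6.** Let $0\le j\le J$, and suppose that none of the blocks $\alpha+1,\dots,\alpha+\ell$ clears level $j$. Then these blocks execute total size at least $(1-\beta)\ell-D$ from transactions of value at least $\theta_j$.

*Proof.* By (2) and Lemma 4, the blocks have total size at least $\ell-\Delta_0$. This settles $j=0$, so assume $j\ge1$.

A transaction of value below $\theta_j$ can be executed only in an unpaused block with $k_t<j$. Let $N$ be the number of such blocks in the interval. Each is heavy, since otherwise it would clear level $j$. So each multiplies the weight of $j$ by $\lambda$. That weight is at least $\rho\pi_j$ at time $\alpha+1$ and is never erased during the interval. By Lemma 5,

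$$4\ \ge\ w_{\alpha+\ell+1}(j)\ \ge\ \rho\pi_j\,\lambda^N(1-\rho)^\ell.$$

Since $\gamma/(4s)\le1/8$, we have $\ln\lambda\ge\gamma/(5s)=c/K$. Also $-\ln(1-\rho)\le2\rho$. Taking logarithms gives

$$cN\le K\ln\frac{4}{\rho\pi_j}+2K\rho\ell\le(D-\Delta_0)+\beta\ell.$$

Transactions of value below $\theta_j$ occupy total size at most $cN$. Subtracting this from $\ell-\Delta_0$ proves the lemma. ∎

**Completing the proof.** Put $\tau=T+\Gamma$ and $E=\Gamma-2D-\Delta'\ge0$. Abbreviate $A(\theta)=A_\tau(\theta)$ and $S(\theta)=S_T(\theta)$.

Let $m$ be the smallest level in $\{0,\dots,J\}$ that is cleared by some block in $[T,\tau]$. If there is none, let $m=J+1$. Then

$$A(\theta)\ge S(\theta)\qquad\text{for all }\theta\ge\theta_m. \tag{3}$$

If $m\le J$, this holds because the algorithm has executed every transaction of value at least $\theta_m$ that arrived by time $T$. If $m=J+1$, it holds because $\theta_m>H$, so $S(\theta)=0$.

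Both functions are constant on $(0,1]$. So if $m=0$, then (3) and (1) prove both parts of the theorem. Assume $m\ge1$.

Fix $j<m$. Let $\alpha$ be the last block up to $\tau$ that clears level $j$, with $\alpha=0$ if there is none. Then $\alpha<T$. Let $Z$ be the total size of transactions of value at least $\theta_j$ that arrive by time $\alpha$. The slackness of $S$ gives

$$S(\theta_j)\le Z+T-\alpha+\Delta'.$$

The algorithm executes all of this size $Z$ by time $\alpha$. By Lemma 6 and $2(1-\beta)\ge1$,

$$A(\theta_j)\ge Z+(1-\beta)(T-\alpha+2D+\Delta'+E)-D\ge(1-\beta)\bigl(S(\theta_j)+E\bigr). \tag{4}$$

Put $\theta_{-1}=0$ and $V=\int_0^{\theta_m}S(\theta)\,d\theta$. Since $A(\cdot)$ is nonincreasing, (4) gives

$$\int_0^{\theta_m}A(\theta)\,d\theta\ge\sum_{j=0}^{m-1}(\theta_j-\theta_{j-1})A(\theta_j)\ge(1-\beta)\Bigl(\sum_{j=0}^{m-1}(\theta_j-\theta_{j-1})S(\theta_j)+\theta_{m-1}E\Bigr).$$

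A unit of size with value $v$ executed by $S$ contributes $\min\{v,\theta_m\}$ to $V$. To the last sum it contributes $\max\{\theta_j: j<m,\ \theta_j\le v\}$, which is at least $\min\{v,\theta_m\}/(1+\beta)$. Since $(1-\beta)/(1+\beta)\ge1-\varepsilon$, we obtain

$$\int_0^{\theta_m}A(\theta)\,d\theta\ge(1-\varepsilon)(V+\theta_mE). \tag{5}$$

Part (a) follows from (1), (3) and (5).

For part (b), note that $V\le\theta_m(T+\Delta')$. If $E\ge2\varepsilon(T+\Delta')$, then $(1-\varepsilon)\theta_mE\ge\varepsilon V$, because $\varepsilon\le\frac12$. So the right side of (5) is at least $V$, and (1) and (3) finish the proof. ∎

**Remark (a fixed cap suffices).** Pauses serve only to make the slackness independent of $H$. Suppose step 1 is deleted and all values are at most $H$. If $u_t<\rho\pi_{J+1}$, then $k_t\ge J+1$, because $w_t(J+1)\ge\rho\pi_{J+1}$. The price then exceeds $H$, and the block is empty. So Lemma 4 holds with
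$$\Delta_0=c+\log_s\bigl(4(J+2)^2/\rho\bigr),$$
and the rest of the proof is unchanged. This version differs from EIP-1559 only in its price rule. With $s=2$ it still has $\Gamma+\Delta=O(\log\log H+\log(1/\varepsilon))$.

## 5. Proof of Theorem 2

The adversary first controls what the algorithm sees, using transactions that are executed on arrival. It then adds valuable transactions that the algorithm never discovers. The first stage uses the following game.

### 5.1 A game on an interval

The state is a nonnegative step function $U$ on $(1,2]$. In each round:

1. The opponent announces a finite set $P\subset(1,2]$.
2. The player picks $a\in[1,2)$.
3. The opponent replaces $U$ by any nonnegative step function $U'$ such that
   - $U'(\theta)\ge U(\theta)$ whenever $\theta\le a$, and
   - $U'(\theta)\ge U(\theta)+1$ whenever $\theta>a$ and $P\cap(a,\theta]=\varnothing$.

Thus the player gains between $a$ and the next announced point, but may lose everything from that point on.

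**Lemma 7.** Fix an integer $d\ge1$. For all integers $k,h\ge0$ and every interval $I=(a,b]\subseteq(1,2]$, the player has a strategy $\Sigma(I,k,h)$ that picks only points of $[a,b)$ and has the following property. From any starting state, if $|P\cap I|\le k$ in every round, then the strategy stops within

$$N(k,h)=d^{\,k+1}4^{\,h+2k}$$

rounds, and the average of $U$ over $I$ is then at least $hd$.

*Proof.* We use induction on $h+2k$. If $h=0$, stop at once. If $k=0$, pick $a$ for $hd\le d\,4^h$ rounds.

Otherwise split $I$ into its lower half $I_-$ and its upper half $I_+$. The moves of a strategy for $I_+$ never decrease $U$ on $I_-$.

*Stage 1.* Run $\Sigma(I_-,k,h-1)$. The average on $I_-$ is now at least $(h-1)d$.

*Stage 2.* Make up to $2d$ attempts. Each attempt starts $\Sigma(I_+,k-1,h+1)$ afresh and follows it as long as the announced sets meet $I_-$. In those rounds $|P\cap I_+|\le k-1$. An attempt ends in one of two ways.

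- The substrategy finishes. The averages on the two halves are then at least $(h-1)d$ and $(h+1)d$, and we stop.
- Before it finishes, an announced set misses $I_-$. We then pick $a$, which raises $U$ by at least $1$ throughout $I_-$, and abandon the attempt.

An unfinished substrategy has used fewer than $N(k-1,h+1)$ rounds. So each attempt takes at most $N(k-1,h+1)$ rounds, including the round that interrupts it.

*Stage 3.* If all $2d$ attempts were abandoned, the average on $I_-$ is at least $(h+1)d$. Run $\Sigma(I_+,k,h-1)$ and stop.

In either case the final average on $I$ is at least $hd$. The number of rounds is at most
$$2N(k,h-1)+2d\,N(k-1,h+1)=N(k,h).\qquad∎$$

### 5.2 Transcripts

Fix the algorithm and $T$. Put $\tau=T+\Gamma$ and $\sigma=\min\{q,1/(4T)\}$. A *transcript* treats each block in one of two ways.

- **Feed** (allowed if $p_t\le2$). Release *decoy* transactions at time $t$, with value $\max\{1,p_t\}$, sizes at most $\sigma$, and total size exactly $b_t$. The builder executes exactly these.
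- **Starve** (allowed if $p_t>1$). Release nothing, and leave the block empty.

Every transcript is a legal run on the input consisting of its decoys, so it has slackness $\Delta$. Define $x_1=0$ and $x_{t+1}=\max\{0,x_t+Q_t-1\}$. Then
$$x_{t+1}=\max_{0\le r\le t}\sum_{i=r+1}^t(Q_i-1)\le\Delta.$$

We track two kinds of loss. The first is the *lost capacity*

$$L_t=\sum_{i=1}^t(1+x_{i+1}-x_i-Q_i).$$

Each summand is nonnegative.

For the second, let $\theta\in(1,2]$. Let $\alpha_t(\theta)$ be the last starved block up to time $t$ whose price is at most $\theta$, or $0$ if there is none. Let $W_t(\theta)$ be the total size of decoys of value below $\theta$ executed in blocks $\alpha_t(\theta)+1,\dots,t$.

**Lemma 8.** Let $k=\lceil2\Delta\rceil+2$, let $d\ge1$ be an integer, and suppose $\tau\ge(16d)^{2k}$. Then some transcript of length $\tau$ satisfies

$$L_\tau+\int_1^2W_\tau(\theta)\,d\theta\ \ge\ \frac{kd}2.$$

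*Proof.* Call a block an *offer* if $p_t\le2$ and $b_t\ge\frac12$. The *default* treatment starves all blocks with price above $2$ and all offers with price above $1$. It feeds every other block.

We build the transcript in rounds of at most $k$ blocks. At the start of a round, simulate the next $k$ blocks under the default treatment. This is possible because the algorithm is deterministic.

*Idle round.* Suppose none of these blocks is an offer with price at most $1$. Play all $k$ blocks by default. Each has size below $\frac12$, so $L$ increases by at least $k-\Delta-k/2\ge1$.

*Active round.* Otherwise, let $P$ be the set of prices of the simulated offers that precede the first offer with price at most $1$. Then $P\subset(1,2]$ and $|P|\le k$. Given any $a\in[1,2)$, play by default until the first offer with price at most $a$. Feed that offer and end the round.

Every starved block of an active round has a price above $2$ or a price in $P\cap(a,2]$. So $\alpha(\theta)$ is unchanged if $\theta\le a$, and also if $\theta>a$ and $P\cap(a,\theta]=\varnothing$. In the second case, the final offer adds at least $\frac12$ to $W(\theta)$, because its decoys have value at most $a$. An active round is therefore a round of the game of Section 5.1, with $U=2W$.

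Choose the points $a$ according to $\Sigma((1,2],k,k)$, restarting this strategy after every idle round. Stop when the strategy finishes or when $kd$ idle rounds have occurred. In the first case $\int_1^2W\ge kd/2$. In the second case $L\ge kd$.

There are at most $kd$ runs of the strategy. Each takes at most $N(k,k)$ rounds, including an idle round that interrupts it. Since $k\ge2$, the number of blocks used is at most

$$kd\cdot N(k,k)\cdot k=k^2d^{\,k+2}64^k\le(16d)^{2k}.$$

From then until time $\tau$, feed every block with price at most $2$ and starve the others. This decreases neither $L$ nor $W$. ∎

### 5.3 From a transcript to a welfare gap

**Lemma 9.** For every transcript of length $\tau$, there are an input with values in $[1,2]$ and a builder such that

$$OPT(T)-SW(A,\tau)\ \ge\ L_\tau+\int_1^2W_\tau(\theta)\,d\theta-2(\Gamma+\Delta)-1.$$

*Proof.* For $1\le t\le T$, let

$$m_t=\min\bigl(\{2\}\cup\{p_i:\ t\le i\le\tau,\ \text{block }i\text{ is starved}\}\bigr).$$

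Each $m_t$ exceeds $1$. Choose $\xi>0$ such that $m_t-\xi\ge1$ for all $t$ and $T\xi(\tau+\Delta)\le\frac12$. In addition to the decoys, release at each time $t\le T$ a *hidden batch*. It has total size $T+1$ and consists of transactions of value $m_t-\xi$ and size at most $\sigma$.

The transcript remains a legal run on this larger input. A fed block is filled exactly to its cap, so it is maximal. At a starved block no decoy is pending, and every hidden transaction released so far has value below the price.

Let $G$ be the following integral schedule with block size at most $1$. In each block, take pending transactions in decreasing order of value, and stop at the first one that does not fit.

Fix $\theta\in(0,2]$. Let $r\le T$ be the last block at whose end $G$ has no pending transaction of value at least $\theta$, with $r=0$ if there is none. Let $Z$ be the total size of transactions of value at least $\theta$ that arrive by time $r$. In each of the blocks $r+1,\dots,T$, the schedule $G$ executes size more than $1-\sigma$ of such transactions. Hence

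$$G_T(\theta)\ge Z+T-r-\tfrac14. \tag{6}$$

*Case $\theta\le1$.* The first hidden batch cannot be exhausted by time $T$, so $r=0$ and $Z=0$. Moreover
$$A_\tau(\theta)=\sum_{t\le\tau}Q_t=\tau+x_{\tau+1}-L_\tau.$$
Therefore

$$G_T(\theta)-A_\tau(\theta)\ge L_\tau-\Gamma-\Delta-\tfrac14. \tag{7}$$

*Case $\theta\in(1,2]$.* Let $Y(\theta)\ge0$ be the total size of decoys of value below $\theta$ that the algorithm executes in blocks $r+1,\dots,\tau$. Slackness gives $A_\tau(\theta)\le Z+(\tau-r+\Delta)-Y(\theta)$. With (6), this yields

$$G_T(\theta)-A_\tau(\theta)\ge Y(\theta)-\Gamma-\Delta-\tfrac14. \tag{8}$$

Suppose that $\theta$ lies outside $X=\bigcup_{t\le T}(m_t-\xi,m_t]$, and let $\alpha=\alpha_\tau(\theta)$. We claim that $r\le\alpha$. This is clear if $\alpha\ge T$. Otherwise $m_{\alpha+1}\ge\theta$ by the definition of $\alpha$, and so $m_{\alpha+1}-\xi\ge\theta$ because $\theta\notin X$. The batch released at time $\alpha+1$ thus has value at least $\theta$, and $G$ cannot exhaust it by time $T$. This proves the claim.

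Hence $Y(\theta)\ge W_\tau(\theta)$ outside $X$. The set $X$ has measure at most $T\xi$, and $W_\tau\le\tau+\Delta$. So $\int_1^2Y\ge\int_1^2W_\tau-\frac12$.

Integrate (7) over $(0,1]$ and (8) over $(1,2]$. The lemma follows from (1) and $OPT(T)\ge SW(G,T)$. ∎

**Completing the proof of Theorem 2.** Take $k=\lceil2\Delta\rceil+2$ and $d=\lceil4(\Gamma+\Delta+1)/k\rceil$. Then $2k\le4\Delta+6$ and $d\le3+2\Gamma/(\Delta+1)$. Hence $(16d)^{2k}\le T_0\le\tau$. By Lemmas 8 and 9, some input has welfare gap at least
$$kd/2-2(\Gamma+\Delta)-1\ge1.\qquad∎$$

## 6. Proof of Corollary 3

**Upper bounds.** For fixed $q$ and $\gamma$, and for $2\le s\le1/\varepsilon$, the quantities in Theorem 1 satisfy

$$\Delta_0=O\Bigl(\frac{\log(1/\varepsilon)}{\log s}\Bigr),\qquad D=O\bigl(s\,(\log\log H+\log(1/\varepsilon))\bigr).$$

Theorem 1(a) gives the upper bounds in parts 1 and 3. Theorem 1(b), with $s=2$ and $\varepsilon=1/T$, gives the upper bound in part 2.

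**Lower bounds in $\varepsilon$ and $T$.** Put $n=1+\Gamma+\Delta$. Then

$$\ln T_0\le6(\Delta+1)\Bigl(\ln48+\frac{2\Gamma}{3(\Delta+1)}\Bigr)\le24n.$$

By Theorem 2, obtaining the full optimum at horizon $T$ requires $T<T_0$. So $n\ge\frac1{24}\ln T$.

For an $(\varepsilon,\Gamma,\Delta)$-competitive algorithm, apply Theorem 2 at $T=\lceil T_0\rceil$. Since $OPT(T)\le2T\le4T_0$, we get $4T_0\varepsilon\ge1$. Equivalently,

$$(4\Delta+6)\,\ln\Bigl(48+\frac{32\,\Gamma}{\Delta+1}\Bigr)\ \ge\ \ln\frac1{4\varepsilon}. \tag{9}$$

In particular, $n\ge\frac1{24}\ln\frac1{4\varepsilon}$.

For part 3, put $z=\ln(1/\varepsilon)/(\Delta+1)$. When $\Gamma=O(s\log(1/\varepsilon))$, inequality (9) gives $z=O(\log(2+sz))$. Hence $z=O(\log s)$, as required.

**Lower bound in $H$.** This is the argument of [1, Proposition 4.1], which we repeat for horizon $1$. Put $R=\Gamma+1$ and $g=H^{1/2^R}$. For $0\le m\le2^R$, input $m$ releases at time $1$ a supply of total size more than $R+\Delta$ at each of the values $1,g,\dots,g^m$. All transactions have size $1/\lceil1/q\rceil$. The builder takes the lowest eligible values first.

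By slackness, no supply is exhausted within $R$ blocks. So, given the history, each block has at most two possible outcomes over all these inputs. There are $2^R+1$ inputs, so two of them, say $m<m'$, produce the same first $R$ blocks.

On input $m'$, the algorithm therefore earns at most $g^m(R+\Delta)=g^mn$, while $OPT(1)\ge g^{m+1}$. A welfare ratio of at least $\frac12$ forces $g\le2n$. Hence
$$\ln H\le2^n\ln(2n)\le4^n,$$
that is, $n\ge\log_4\ln H$.

Combining these bounds with $n\ge1$ proves parts 1 and 2. ∎

## 7. EIP-1559 cannot be retuned to match

The slackness example in the next proof is essentially that of [1, Section 4.3].

**Proposition 10.** Let $q=1$, $c>2$, $H>4$ and $0<\varepsilon\le\frac12$. If EIP-1559, with any choice of $\eta$, $p_{\min}$ and $p_1$, is $(\varepsilon,\Gamma,\Delta)$-competitive on $[1,H]$, then $\Delta\ge(\ln H)/(2\varepsilon)$.

*Proof.* Competitiveness forces $p_{\min}\le1$. Start with enough empty blocks to bring the price to $p_{\min}$, and use only transactions of size $1$. All later prices lie in the grid $\{p_{\min}e^{\eta i}:i=0,1,\dots\}$.

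Let $1\le v<v'\le H$ be such that $(v,v']$ contains no grid point. Release ample supplies of both values, and let the builder prefer value $v$. No transaction of value $v'$ is executed. Letting $T\to\infty$ gives $1-\varepsilon\le v/v'$.

If $[1,H]$ contained at most one grid point, we could make $v'/v$ arbitrarily close to $\sqrt H>2$, contradicting $\varepsilon\le\frac12$. So it contains two consecutive grid points, and $1-\varepsilon\le e^{-\eta}$. This gives $\eta\le2\varepsilon$.

Now release instead an ample supply of value $H$. Blocks have size $\lfloor c\rfloor\ge2$ until the price exceeds $H$. Over these blocks,
$$\sum_t(Q_t-1)>\eta^{-1}\ln(H/p_{\min})\ge(\ln H)/(2\varepsilon).\qquad∎$$

## 8. Scope

As in [1], the results concern declared values and make no claim about strategic bidding. The constants are not optimized. Unlike EIP-1559, the new rule may change the price by a large factor in a single block. The lower bound covers deterministic algorithms, and whether randomization helps against a fixed input is left open.
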